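# A short proof of the El Soufi–Harrell theorem on the placement of an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Soufi and Harrell located the positions of a spherical obstacle in a convex domain that optimize the Dirichlet heat trace, the spectral zeta function and the determinant. We derive their results from one measure-preserving involution on Brownian loops. To compare two positions of the obstacle, we reflect every excursion from their bisecting hyperplane that meets one of the two balls. The proof uses no shape derivative, maximum principle, rearrangement inequality or boundary regularity. It gives strict monotonicity at every time, up to and including contact with the boundary. In particular, every minimizer of the heat trace lies in the heart of the domain, as El Soufi and Harrell conjectured.

## 1. The theorem

Let $D\subset\mathbb R^n$ be bounded, open and convex. Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus D)$ and
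$$D_r=\{d>r\},\qquad C_\rho=\{d\ge\rho\}\qquad(r,\rho>0).$$
Fix $r$ with $D_r\ne\emptyset$. The sets $C_\rho$ are compact and convex, and $C_r=\overline{D_r}$.

Let $B_x$ be the closed ball with centre $x$ and radius $r$. For $x\in C_r$, let $\lambda_k(x)$ be the Dirichlet eigenvalues of $\Omega_x=D\setminus B_x$, and set
$$Z_x(t)=\sum_k e^{-t\lambda_k(x)}.$$
For $x\in D_r$, let $\zeta_x(s)$ be the continuation of $\sum_k\lambda_k(x)^{-s}$, and let $\det_x=\exp(-\zeta_x'(0))$.

Only differences of zeta functions matter below. We show in §5 that $\zeta_x-\zeta_o$ is entire for all $x,o\in D_r$. So the $\zeta_x$ have the same principal parts, and at a pole we compare their finite parts. If $\partial D$ is too rough for the individual continuations to exist, read $\zeta_x$ as $\zeta_x-\zeta_o$ with $o$ fixed.

Given an open half-space $H$, a star denotes reflection in $\partial H$. We say that $H$ *folds* if $(D\cap H)^*\subset D$. In the language of [7], $D\cap H$ is then a "small side". The *heart* [3] of $D$ is
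$$\heartsuit=D\setminus\bigcup\{H: H\text{ folds}\}.$$
A *limiting value* of a function $F$ is a limit $\lim F(x_k)\in[-\infty,\infty]$, where $x_k\in D_r$ and $d(x_k)\to r$. These are the values in the "limiting situations" of [7], where the obstacle approaches $\partial D$.

**Theorem.** *Let $F:X\to\mathbb R$ be one of the following functions:*

- *$F(x)=Z_x(t)$ on $X=C_r$, with $t>0$ fixed;*
- *$F(x)=\zeta_x(s)$ on $X=D_r$, with $s>0$ fixed;*
- *$F(x)=-\log\det_x$ on $X=D_r$.*

*Then $F$ is continuous and has the following properties.*

**(a)** *Let $H$ fold, and let $\nu$ be its inner unit normal. If $y\in\overline H$, $h>0$ and $y,\,y+h\nu\in X$, then $F(y)<F(y+h\nu)$.*

**(b)** *If $D$ is a ball centred at the origin, $F$ is a strictly increasing function of $|x|$. It is therefore least in the concentric position, and greatest at contact or in the limit of contact.*

**(c)** *For every $x\in X\setminus\heartsuit$ there is $y\in X\cap\heartsuit$ with $F(y)<F(x)$. Thus every minimizer lies in $\heartsuit$. The heat trace attains its minimum, and so do the other two functions if $r<\operatorname{dist}(\heartsuit,\partial D)$.*

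**(d)** *For every $x\in D_r\setminus\operatorname{int}\heartsuit$, the value $F(x)$ is strictly less than some limiting value. The supremum of $F$ is attained in $\operatorname{int}\heartsuit$ or is a limiting value. The heat trace attains its maximum, and each maximizer lies in $\operatorname{int}\heartsuit$ or satisfies $d(x)=r$.*

Part (b) contains Theorem 1.1 of [7]. Parts (c) and (d) contain its Theorem 1.2.

## 2. Earlier work and what is new

For the first eigenvalue, results of this kind are due to Hersch [9], Harrell, Kröger and Kurata [8], and Kesavan [11].

El Soufi and Harrell [7] treated the heat trace, zeta function and determinant for convex $C^2$ domains. Their proof uses a Hadamard formula for the heat trace, two applications of the parabolic maximum principle, eigenfunction gradient bounds and a computation in Fermi coordinates. To obtain strict inequalities they add analytic perturbation theory, analyticity in $t$ and the theorem of [8]. The passage to $\zeta$ and $\det$ uses the small-time heat expansion. Li [12] supplied the care that the maximum principle step needs at $t=0$, made the heat kernel comparison strict, and proved the analogous theorem for the heat content.

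Polarization offers a second route. Anoop and Ashok Kumar [1] use the fact that translating the obstacle is a polarization of the domain, and apply it to the first eigenvalue. Combining this fact with the multiple-integral inequalities of Burchard and Schmuckenschläger [5] or Morpurgo [13], and with a time discretization of the trace, gives the non-strict form of (a). Strictness is lost in the limit, so the statements about $\zeta$ and $\det$ need a further argument, such as the strict eigenvalue inequality of [1]. For polarization of heat kernels and its equality cases, see [4, 2].

**The new contribution is the proof.** An explicit measure-preserving injection sends the loops in one domain to loops in the other. The inequality is strict because the injection misses all loops near one line segment. There is no discretization and no separate theory of equality cases. We use only the textbook facts about Brownian motion listed in §3, and none of the results just described.

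The proof also gives three improvements on [7]:

- The $C^2$ hypothesis is removed.
- Monotonicity of the heat trace is strict for every $t$, including at contact. This proves the conjecture in [7] that the minimum is never attained outside the heart.
- The determinant tends to $0$ at contact (§7), so its infimum is reached only there, as also conjectured in [7].

We do not decide the remaining part of that conjecture, that $Z$ and $\zeta$ have no maximizer in $D_r$.

Several ideas are borrowed. Comparing two positions across their bisector is the device of [1]. Reflecting pieces of Brownian paths to prove comparison inequalities appears in the work of Øksendal [14] and Werner [16]. Lemma 1 is a loop version of the classical symmetry of the signs of Brownian excursions. The estimate in §5 is a form of Kac's principle of not feeling the boundary [10].

## 3. An involution on Brownian loops

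Fix $t>0$. Let $W_{a,b}$ be the Brownian bridge measure on paths $[0,t]\to\mathbb R^n$ from $a$ to $b$, for the generator $\Delta$, with total mass
$$p_t(a,b)=(4\pi t)^{-n/2}e^{-|a-b|^2/4t}.$$
A *loop* is a continuous map $\gamma:\mathbb R/t\mathbb Z\to\mathbb R^n$. We give the space of loops the uniform topology and the measure
$$\mu=\mu_t=\int_{\mathbb R^n}W_{a,a}\,da .$$
We write $\gamma\subset\Omega$ if the image of $\gamma$ lies in $\Omega$. We use the following standard facts (see [6, 15] for background).

**(B1)** The Dirichlet heat kernel of a bounded open set $\Omega$ is $W_{a,b}\{\gamma\subset\Omega\}$. Hence its heat trace is $\mu\{\gamma\subset\Omega\}$.

**(B2)** Time reversal carries $W_{a,b}$ to $W_{b,a}$. Rotations of the time circle preserve $\mu$, since its finite-dimensional densities are cyclic products of heat kernels.

**(B3)** *Reflection principle.* Let $P$ be a hyperplane and $b\notin P$. On paths that meet $P$, reflecting the path after its first visit to $P$ carries $W_{a,b}$ to $W_{a,b^*}$. (This follows from the usual reflection principle, because on $[0,u]$, $u<t$, the measure $W_{a,b}$ has density $p_{t-u}(\gamma(u),b)$ with respect to Wiener measure.)

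**(B4)** Let $\omega$ be a Brownian bridge from $0$ to $0$ of duration $1$, with law $\mathbb P$. Then $\mu$ is the image of $(4\pi t)^{-n/2}\,da\,d\mathbb P$ under $\gamma(u)=a+\sqrt t\,\omega(u/t)$. The diameter of $\omega$ has finite moments of all orders. Every nonempty open set of loops has positive $\mu$-measure.

Fix a hyperplane $P$ and a closed set $A=A^*$. An *excursion* of a loop $\gamma$ is its restriction to a connected component of $\{u\in\mathbb R/t\mathbb Z:\gamma(u)\notin P\}$. Each excursion lies on one side of $P$. A loop that misses $P$ is a single excursion.

Let $L$ be the set of loops that miss $A\cap P$. For $\gamma\in L$ the components above form an open cover of the compact set $\gamma^{-1}(A)$, so only finitely many excursions meet $A$. Define $T\gamma$ by **reflecting every excursion that meets $A$**. This changes neither $\gamma^{-1}(P)$ nor $\gamma^{-1}(A)$, so $T$ is an involution of $L$.

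**Lemma 1.** *$T$ preserves $\mu$ on $L$.*

*Proof.* Let $R_q$ be the involution that reflects the excursion containing the time $q$, and does nothing if $\gamma(q)\in P$. We first show that $R_q$ preserves $\mu$. By (B2) we may take $q=0$.

Consider a loop based at $a\notin P$ that meets $P$, viewed as a path on $[0,t]$. Reflect it after its first visit to $P$, then reflect the result before its last visit to $P$. The middle part is reflected twice, so the outcome is $R_0\gamma$. By (B3) and its time reversal, these two steps carry
$$W_{a,a}\longrightarrow W_{a,a^*}\longrightarrow W_{a^*,a^*}$$
on paths that meet $P$. On loops that miss $P$ we have $R_0\gamma=\gamma^*$, which also carries $W_{a,a}$ to $W_{a^*,a^*}$. Integrating over $a$ shows that $R_0$ preserves $\mu$.

For each $\gamma\in L$, some finite set $S$ of rational times in $[0,t)$ consists of exactly one time from each excursion that meets $A$. Take the first such $S$ in a fixed enumeration. This partitions $L$ into countably many Borel sets $L_S$, and on $L_S$ the map $T$ equals the measure-preserving bijection $\prod_{q\in S}R_q$. Since $T$ is injective, every Borel set $E\subset L$ satisfies
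$$\mu(TE)=\sum_S\mu\big(T(E\cap L_S)\big)=\sum_S\mu(E\cap L_S)=\mu(E).\qquad\square$$

## 4. Monotonicity of the heat trace

**Lemma 2.** *Let $H=\{w:w\cdot\nu>c\}$ fold, where $|\nu|=1$, and let $h>0$. Then $H'=H+h\nu$ folds, and some point of $D$ has its mirror image in $\partial H'$ outside $\overline D$.*

*Proof.* If $w\in D\cap H'$, its mirror image in $\partial H'$ lies on the segment from $w$ to its mirror image in $\partial H$. This segment lies in $D$, so $H'$ folds.

Let $m$ and $M$ be the infimum and supremum of $w\cdot\nu$ on $D$. Then $m+M\le2c$. This is clear if $M\le c$, and otherwise follows by folding points with $w\cdot\nu$ close to $M$. Choose $z\in D$ with $z\cdot\nu<m+2h$. Its mirror image in $\partial H'$ has $\nu$-coordinate $2c+2h-z\cdot\nu>M$. $\square$

**Proof of (a) for the heat trace.** Put $x=y+h\nu$, and let $P$ be the hyperplane that bisects $[y,x]$ perpendicularly. By Lemma 2 we may replace $H$ by the side of $P$ that contains $x$. Then $H$ folds, $B_y=B_x^*$, and there is $z\in D$ with $z^*\notin\overline D$.

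Let $T$ be the involution for $A=B_x\cup B_y$. Since $B_x\cap P=B_y\cap P$, all loops in $\Omega_x$ or in $\Omega_y$ belong to $L$.

*$T$ maps loops in $\Omega_y$ to loops in $\Omega_x$.* Let $\gamma\subset\Omega_y$. An excursion of $\gamma$ that meets $A$ meets $B_x\setminus B_y\subset H$, so it lies in $D\cap H$. Its mirror image lies in $D$ because $H$ folds, and misses $B_x$ because $\gamma$ misses $B_y$. The rest of $\gamma$ misses $A$ and is unchanged. Hence $T\gamma\subset\Omega_x$.

*The image omits an open set.* Consider the open set of loops
$$G=\{\gamma:\ \gamma\subset\Omega_x\setminus\overline H,\ \ \gamma\text{ meets }\operatorname{int}B_y,\ \ \gamma^*\not\subset\overline D\}.$$
For $\gamma\in G$ we have $T\gamma=\gamma^*\not\subset D$. As $T$ is an involution, no loop of $G$ is the image of a loop in $\Omega_y$.

To see that $G\ne\emptyset$, note that $z^*\notin\overline D$ forces $z\notin\overline H$ and $z\notin B_y$. The segment $[z,y]$ lies in $D\setminus\overline H$, so each of its points is strictly closer to $y$ than to $x$. Moving along it from $z$, we therefore enter $\operatorname{int}B_y$ before touching $B_x$. Going that far and returning to $z$ gives a loop in $G$.

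By (B1), Lemma 1 and (B4),
$$Z_x(t)-Z_y(t)\ \ge\ \mu(G)\ >\ 0.\qquad\square$$

## 5. Continuity, the zeta function and the determinant

With $\omega$ as in (B4), define the random sets
$$K=\sqrt t\,\omega([0,1]),\qquad U=\{a:a+K\subset D\}\subset D,\qquad V=\{b-k: b\in B_0,\ k\in K\}.$$
The set $a+K$ meets $B_x$ exactly when $a\in x+V$. Writing $|\cdot|$ for volume, (B1) and (B4) give
$$Z_x(t)=(4\pi t)^{-n/2}\,\mathbb E\,\big|U\setminus(x+V)\big|.\tag{1}$$
The volume in (1) is at most $|D|$. It is continuous in $x$, because translation is continuous in $L^1$. Hence $x\mapsto Z_x(t)$ is continuous on $C_r$.

If $\operatorname{diam}K<d(x)-r$, then $x+V\subset U$. The volume in (1) is then $|U|-|V|$, which does not depend on $x$. So for $\delta>0$ and $x,y\in C_{r+\delta}$,
$$|Z_x(t)-Z_y(t)|\le\frac{|D|}{(4\pi t)^{n/2}}\ \mathbb P\big(\operatorname{diam}\omega\ge\delta/\sqrt t\,\big)=O(t^N)\qquad(t\to0)$$
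for every $N$. Also, by (B1), $Z_x(t)$ is at most the heat trace of $D$, which decays exponentially as $t\to\infty$.

Fix $o\in D_r$. These two bounds show that
$$J_x(s)=\int_0^\infty t^{s-1}\big(Z_x(t)-Z_o(t)\big)\,dt$$
is entire in $s$ and continuous in $x\in D_r$. For $\operatorname{Re}s>n/2$, termwise integration gives $\Gamma(s)\zeta_x(s)=\int_0^\infty t^{s-1}Z_x(t)\,dt$. By analytic continuation, and since $1/\Gamma(s)=s+O(s^2)$ at $0$,
$$\zeta_x(s)-\zeta_o(s)=\frac{J_x(s)}{\Gamma(s)},\qquad -\log\det\nolimits_x+\log\det\nolimits_o=J_x(0).\tag{2}$$

Thus $\zeta_x-\zeta_o$ is entire, and $\zeta_x(s)$ and $-\log\det_x$ are continuous on $D_r$. Since $\Gamma(s)>0$ for $s>0$, integrating the strict inequality of §4 proves (a) for both functions.

## 6. The extremal positions

The rest of the proof uses only (a), continuity and elementary geometry.

**Proof of (b).** The function $F$ is radial, and every half-space whose boundary contains the origin folds. Apply (a). $\square$

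**Proof of (c).** We claim that if $\emptyset\neq C_\rho\subset X$, then every minimizer $y$ of $F$ on the compact set $C_\rho$ lies in $\heartsuit$.

Suppose instead that $y$ lies in a folding half-space $H$. Let $|w-y^*|<\rho$.

- If $w\in\overline H$, then $|w-y|\le|w-y^*|<\rho$, so $w\in D$.
- If $w\notin\overline H$, then $w^*\in H$ and $|w^*-y|<\rho$. So $w^*\in D\cap H$, and again $w\in D$.

Hence $y^*\in C_\rho$. By convexity the midpoint $y'=(y+y^*)/2\in\partial H$ lies in $C_\rho$. Now (a) gives $F(y')<F(y)$, a contradiction. This proves the claim.

Given $x\in X\setminus\heartsuit$, take $\rho=d(x)$. By the claim, $x$ does not minimize $F$ on $C_\rho$, and some $y\in C_\rho\cap\heartsuit$ does. Thus $F(y)<F(x)$.

For the heat trace, $X$ is compact, so the minimum is attained. In the other cases, suppose $\rho=\operatorname{dist}(\heartsuit,\partial D)>r$. Then $\heartsuit\subset C_\rho\subset X$, and by the preceding paragraph a minimizer on $C_\rho$ is a minimizer on $X$. $\square$

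**Proof of (d).** Let $x\in D_r\setminus\operatorname{int}\heartsuit$, and choose $x_k\in D\setminus\heartsuit$ with $x_k\to x$. By Lemma 2 there are folding half-spaces $H_k$ with $x_k\in\partial H_k$. After passing to a subsequence, their inner unit normals converge to some $\nu$.

Put $H=\{w:(w-x)\cdot\nu>0\}$. Each $w\in D\cap H$ lies in $H_k$ for large $k$, so $w^*\in\overline D$. Thus $(D\cap H)^*$ is an open subset of $\overline D$, and by convexity it lies in $D$. So $H$ folds.

By (a), $F$ increases strictly along the ray $x+h\nu$, $h\ge0$, until the ray leaves $D_r$. Its limit there is a limiting value greater than $F(x)$. In particular, $x$ is not a maximizer.

By continuity, $\sup_XF=\sup_{D_r}F$. Choose a maximizing sequence in $D_r$ that converges in $C_r$. If its limit lies in $D_r$, that point is a maximizer, and so lies in $\operatorname{int}\heartsuit$. Otherwise the supremum is a limiting value. For the heat trace, the limit point is a maximizer in both cases. $\square$

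This completes the proof of the theorem.

## 7. Complement: the determinant at contact

The following result is not needed for the theorem. It identifies the limiting values of the determinant.

**Proposition.** *As $d(x)\downarrow r$, $\det_x\to0$. Consequently the determinant has no minimizer in $D_r$, and it attains its maximum at a point of $\heartsuit$ whenever $D_r\neq\emptyset$.*

*Proof.* Put
$$I_x(t)=\mu_t\{\gamma\text{ meets both }B_x\text{ and }\mathbb R^n\setminus D\}=(4\pi t)^{-n/2}\,\mathbb E\,|(x+V)\setminus U|.$$
By (1), $Z_x-Z_o=I_x-I_o$, so $I_x(t)$ is continuous in $x\in C_r$. The set $(o+V)\setminus U$ is empty unless $\operatorname{diam}K\ge d(o)-r$, and its volume is at most $2^n(r+\operatorname{diam}K)^n$. Hence $I_o(t)=O(t^N)$ as $t\to0$, for every $N$. Therefore, uniformly in $x\in D_r$,
$$J_x(0)=\int_0^1I_x(t)\,\frac{dt}t+O(1).$$

Now let $d(x)=r$, and place the origin at a point of $B_x\cap\partial D$. The complement of $D$ contains a closed half-space $\Pi$ with $0\in\partial\Pi$. For $t\le1$ we have $t^{-1/2}B_x\supset B_x$, so the scaling in (B4) gives
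$$I_x(t)\ \ge\ \mu_1\{\gamma\text{ meets }t^{-1/2}B_x\text{ and }\Pi\}\ \ge\ \mu_1\{\gamma\text{ meets }B_x\text{ and }\Pi\}\ >\ 0.$$
Thus $\int_0^1I_x(t)\,dt/t=\infty$. By Fatou's lemma, $J_{x_k}(0)\to\infty$ whenever $x_k\in D_r$ and $x_k\to x$. The proposition follows from (2), the compactness of $C_r$, and part (c). $\square$

## References

1. T. V. Anoop and K. Ashok Kumar, *Domain variations of the first eigenvalue via a strict Faber–Krahn type inequality*, arXiv:2202.04033.
2. D. Betsakos, *Equality cases in the symmetrization inequalities for Brownian transition functions and Dirichlet heat kernels*, Ann. Acad. Sci. Fenn. Math. 33 (2008), 413–427.
3. L. Brasco, R. Magnanini and P. Salani, *The location of the hot spot in a grounded convex conductor*, Indiana Univ. Math. J. 60 (2011), 633–659. See also L. Brasco and R. Magnanini, *The heart of a convex body*, arXiv:1202.5223.
4. F. Brock and A. Yu. Solynin, *An approach to symmetrization via polarization*, Trans. Amer. Math. Soc. 352 (2000), 1759–1796.
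5. A. Burchard and M. Schmuckenschläger, *Comparison theorems for exit times*, Geom. Funct. Anal. 11 (2001), 651–692.
6. K. L. Chung and Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.
7. A. El Soufi and E. M. Harrell II, *On the placement of an obstacle so as to optimize the Dirichlet heat trace*, SIAM J. Math. Anal. 48 (2016), 884–894; arXiv:1402.3900. Theorem numbers and the conjecture refer to the arXiv version.
8. E. M. Harrell II, P. Kröger and K. Kurata, *On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue*, SIAM J. Math. Anal. 33 (2001), 240–259.
9. J. Hersch, *The method of interior parallels applied to polygonal or multiply connected membranes*, Pacific J. Math. 13 (1963), 1229–1238.
10. M. Kac, *Can one hear the shape of a drum?*, Amer. Math. Monthly 73 (1966), no. 4, part II, 1–23.
11. S. Kesavan, *On two functionals connected to the Laplacian in a class of doubly connected domains*, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 617–624.
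12. L. Li, *On the placement of an obstacle so as to optimize the Dirichlet heat content*, arXiv:2106.12480.
13. C. Morpurgo, *Sharp inequalities for functional integrals and traces of conformally invariant operators*, Duke Math. J. 114 (2002), 477–553.
14. B. Øksendal, *Projection estimates for harmonic measure*, Ark. Mat. 21 (1983), 191–203.
15. A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.
16. W. Werner, *Beurling's projection theorem via one-dimensional Brownian motion*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 729–738.
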